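\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Eb}{E_{\rm II-III}}
\begin{document}

\title{Sharp bounds on the phase diagram and dimensionality of
deterministic Laplacian charged particle aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deterministic Laplacian growth of like-charged particles on the square
lattice is treated analytically. The model has a growth threshold $p$, a
sticking energy $E$ and a screening length $\lambda$. Its phase diagram has
so far been known from simulations and continuum estimates. We prove that
the growth stops for every $p$ if
$E<\ln\lambda+\gamma+2\ln(1+\sqrt2)-o(1)$. This line cannot be raised: for
$p\ge4/5$ the model is solved exactly, the line is the true boundary of
finite growth, and the zone of ramified clusters is absent. For every $p>0$,
a cluster of radius $R$ whose corners are rounded by at most $\delta$ has at
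most $Cp^{-2}R^{4/3}(1+\delta)^{2/3}$ particles. Patterns that keep their
square corners therefore have dimensionality at most $4/3$, below the
reported value $1.49$. For $p=0$, the repulsion is inactive exactly when
$E\ge\pi\lambda-2^{-1/2}\ln\lambda-2.113\ldots+o(1)$, and for
$E\gg\ln\lambda$ the cluster density is at most $(1+o(1))E/\pi\lambda$.
\end{abstract}
\maketitle

Lattice models show how compact, dendritic and fractal aggregates arise from
simple sticking rules. The basic stochastic examples are the Eden model
\cite{eden} and diffusion-limited aggregation (DLA) \cite{ws}. In the
deterministic version of Laplacian growth \cite{fpv} there is no noise, and
every perimeter site with a large enough field is filled. Rigorous results
exist for local deterministic rules \cite{gg} and for stochastic Laplacian
growth \cite{kesten,ls}. We know of none for the deterministic growth of
charged particles, where two long-range fields act together.

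This model was introduced by Lebovka, Ivanenko and Vygornitskii
\cite{liv}, after a study of its Eden limit \cite{epl}. Their simulations
showed three zones: finite X-like clusters (I), infinite clusters shaped by
the repulsion (II), and infinite clusters unaffected by it (III). They
located the edge of zone I numerically. For the second boundary they
estimated $\Eb\propto\lambda^{D_f-1}$ from an assumed density profile, with
$\Eb\approx\pi\lambda$ in the Eden limit. At $p=0.3$ they measured the
fractal dimensionality $D_f=1.49$ in zone III and larger values in zone II.
For a stochastic Eden variant \cite{epjb}, they later estimated that a
charged chain stops at a length $\propto e^E$, fitted its threshold by
$E\approx1.2\ln\lambda$, and observed a density decay $\propto1/r$ around
the nucleus.

Here we prove four theorems on the model of Ref.~\cite{liv}. They determine
the region in which growth is finite for all $p$, bound the dimensionality
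for $p>0$, and replace the estimates of $\Eb$ by rigorous relations. The
bound on the dimensionality builds on two earlier ideas. One is the wedge
singularity of the field at a cluster tip \cite{ts,ball}. The other is
Halsey's relation between growth and capacity \cite{halsey}, which Losev and
Smirnov \cite{ls} used rigorously for the addition of single particles.

We write lattice sites as $x=(x_1,x_2)$ or as complex numbers. The cluster
after $t$ steps is $A_t$, with $A_0=\{0\}$, and the repulsion energy is
\begin{equation}
U_t(x)=\sum_{y\in A_t}K(x-y),
\end{equation}
where $K(z)=1/|z|$ for $0<|z|<\lambda$ and $K(z)=0$ otherwise. Let
$\Delta v(x)$ be the mean of $v$ over the four neighbors of $x$, minus
$v(x)$. The Laplacian potential $\phi_t$ vanishes on $A_t$, satisfies
$\Delta\phi_t=0$ elsewhere, and equals $(2/\pi)\ln|x|+O(1)$ at infinity. Its
value at a perimeter site is its gradient across an adjoining bond. Let
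$H_t$ be the largest such value and put $f=\phi_t/H_t$. This fixes the outer
boundary and the normalization, which Ref.~\cite{liv} does not specify.

At step $t+1$ all perimeter sites with
\begin{equation}
f(x)>p,\qquad U_t(x)\le E
\end{equation}
are filled together. They form the layer $S_{t+1}$, and $S_0=\{0\}$. In the
Eden limit $p=0$ the first condition is dropped. The cluster is connected
and has the symmetry of the square. We take $0\le p<1$, $E\ge1$ and
$\lambda\ge4$. The letters $C,c$ denote positive absolute constants that may
change from line to line.

Zone I consists of the parameters for which the cluster stays finite. In
zone III the growth coincides with the neutral growth, in which the second
condition is omitted. Thus zone III is $E\ge\Eb(\lambda,p)$, where $\Eb$ is
the supremum of $U$ over all attachments of the neutral growth. Zone II is
the rest. With $\gamma$ denoting Euler's constant, put
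\begin{equation}
B=\gamma+2\ln(1+\sqrt2)=2.3399\ldots
\end{equation}

\medskip\noindent{\bf Theorem 1.}
{\it (a) For every $p$ the cluster is finite if
\begin{equation}
E<\ln\lambda+B-C\sqrt{(\ln\lambda)/\lambda},\label{stop}
\end{equation}
and for every $E$ if $\lambda=\infty$. Its Euclidean radius is then at most
$(\frac12+o(1))e^{E-B}$ as $E\to\infty$, uniformly in $p$ and $\lambda$.

(b) For $p\ge4/5$ the cluster is always a cross with four straight arms of
unit width. Zone II is empty, zones I and III meet on a line
$E=\ln\lambda+B+O(1/\lambda)$, and the radius bound in (a) is attained.}
\medskip

To describe the infinite clusters, let $N_t$ be the number of particles. Let
$R_t$ and $M_t$ be the maxima of $|x_1|+|x_2|$ and of $x_1$ over $A_t$. We
define $D_f=\limsup\,\ln N_t/\ln R_t$ and
\begin{equation}
\delta_t=\max_{s\le t}\,(R_s-M_s).
\end{equation}
The patterns of Ref.~\cite{liv} have a square outline with corners on the
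lattice axes, and $\delta_t$ measures how much these corners have been
rounded. It is zero as long as the four tips advance at every step.

\medskip\noindent{\bf Theorem 2.}
{\it Let $p>0$. (a) For all $E$, $\lambda$ and $t\ge1$,
\begin{equation}
N_t\le Cp^{-2}R_t^{4/3}(1+\delta_t)^{2/3}.\label{mass}
\end{equation}
(b) In zone III, $\delta_t=0$ and $R_t=t$ for $t\le cp^{-6}$. The initial
stage, in which the cluster is a filled square, lasts between $cp^{-3}$ and
$Cp^{-3}$ steps.

(c) An infinite cluster with $H_t=R_t^{-\alpha+o(1)}$ has $D_f=2\alpha$.}
\medskip

The compact nucleus in (b) attains (\ref{mass}) up to a constant, so the
exponent $4/3$ in this inequality cannot be lowered. If the corners stay
sharp, in the sense that $\delta_t\le R_t^{o(1)}$, then $D_f\le4/3$ in both
zones II and III, however small $p>0$ is. An asymptotic value $D_f=1.49$
would require corners rounded over distances $R^{0.235-o(1)}$ for
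arbitrarily large $R$. Hence either the measured values above $4/3$ are
finite-size exponents, or the patterns eventually lose their sharp corners.

The repulsion imposes its own limit on the mass. Let ${\cal N}(z,r)$ be the
number of particles of the final cluster within distance $r$ of a point $z$.
Let $\mu$ be the supremum of ${\cal N}(z,r)/r$ for the neutral cluster, over
all $z$ and $1\le r\le\lambda$.

\medskip\noindent{\bf Theorem 3.}
{\it For all $p,E,\lambda,z$ and $r\ge1$,
\begin{equation}
{\cal N}(z,r)\le CEr(1+r/\lambda).\label{disc}
\end{equation}
For finite $\lambda$,
\begin{equation}
c\mu\le\Eb(\lambda,p)\le(1+\ln\lambda)\,\mu.\label{mu}
\end{equation}}

The mass is thus at most linear in $r$ below the screening length.
Equation (\ref{mu}) is the rigorous form of $\Eb\propto\lambda^{D_f-1}$. It
shows that the relevant exponent is that of the most heavily occupied discs.
In the Eden limit we can find the constants as well.

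\medskip\noindent{\bf Theorem 4.}
{\it Let $p=0$ and $\lambda<\infty$. (a) The boundary of zone III is
\begin{equation}
\Eb=\!\!\sum_{z_1+z_2>0}\!\!K(z)
=\pi\lambda-\frac{\ln\lambda}{\sqrt2}+B'+O(\lambda^{-1/3}),\label{half}
\end{equation}
where $B'=2\zeta(\frac12)\beta(\frac12)-(\gamma-\ln\sqrt2)/\sqrt2
=-2.113\ldots$, and $\zeta,\beta$ are the Riemann zeta and Dirichlet beta
functions.

(b) Zone II contains the band $Q\le E<\Eb$, where
$Q=\pi\lambda/2-2^{-1/2}\ln\lambda+O(1)$.

(c) Represent the particles by unit squares, and let $|\Omega_t|$ be the
area of the region $\Omega_t$ within distance $\lambda$ of them. Then for
all $E$ and $t$,
\begin{equation}
\frac{N_t}{|\Omega_t|}\le
\frac{E+C\sqrt{E\ln\lambda}+C\ln\lambda}{\pi\lambda}.\label{dens}
\end{equation}}

Since $|\Omega_t|\le2(t+C\lambda)^2$, the right side of (\ref{dens}) also
bounds the filled fraction of the square $|x_1|+|x_2|\le t$ as
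$t\to\infty$. The coefficient $1/\pi$ is optimal, because this fraction is
$1$ on the line (\ref{half}).

Three questions are not settled here. For fixed $p<4/5$ the edge of zone I
is not located; at $p=0$ it lies between (\ref{stop}) and $Q$. For
$0<p<4/5$ we do not prove that the corners stay sharp beyond $cp^{-6}$
steps. Finally, we have no lower bound to match (\ref{dens}) inside zone II.

The proofs use the following known facts \cite{spitzer,ll}. The potential
kernel $a(x)$ of the simple random walk has $a(0)=0$ and $\Delta a(0)=1$, is
harmonic elsewhere, and equals $(2/\pi)\ln|x|+{\rm const}+O(|x|^{-2})$. Its
first values are $a(1)=1$, $a(1+i)=4/\pi$, $a(2)=4-8/\pi$,
$a(3)=17-48/\pi$ and $a(4)=80-736/(3\pi)$. The Laplacian potential is
\begin{equation}
\phi_t(x)=\sum_z\nu_t(z)\,a(x-z)-\kappa_t\ \ge0,\label{rep}
\end{equation}
where the harmonic measure $\nu_t=\Delta\phi_t$ is a probability
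distribution on $A_t$, and $\kappa_t$ is the capacity. Since $A_t$ is
connected, for $t\ge1$ we have
\begin{equation}
|\kappa_t-(2/\pi)\ln R_t|\le C,\qquad \nu_t\le CR_t^{-1/2}.\label{known}
\end{equation}
The second bound is Kesten's \cite{kesten}. It follows that
$H_t\le4\max\nu_t\le CR_t^{-1/2}$, and that $\phi_t(x)\ge1$ for
$|x|\ge CR_t$.

\medskip
{\it Proof of Theorem 1(a).} We show that no cluster reaches a given radius
at an appreciably lower energy than the cross does. Let $r$ be large, with
$2r+2\le\lambda$, and suppose that the cluster reaches distance $r$ from the
seed. Let $x$ be one of the first particles with $|x|\ge r$. Then
$|x|<r+1$. The preceding cluster $A$ lies in the disc $|z|<r$, so all of it
is within range of $x$.

Let $z_1,\dots,z_n=0$ be a shortest path in $A$ from a neighbor of $x$ to
the seed. Rotation by a right angle preserves the distance to the seed
measured inside $A$. Hence the particles $i^jz_k$, with $0\le j\le3$ and
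$k<n$, are all distinct, and
\[
E\ge\sum_{k=1}^{n-1}F(z_k),\qquad F(z)=\sum_{j=0}^3\frac1{|z-i^jx|}.
\]
Put $m=\lceil\sqrt{r\ln r}\,\rceil$. Since $|z_k-x|\le k$, the first $m$
terms contribute at least $\ln m+\gamma$.

Let $z_{l-1}$ be the last point of the path within distance $m$ of one of
the points $i^jx$. Then $m<l<n$. As $F$ is invariant under the rotations, we
may rotate the remainder of the path so that $|z_l-x|\le m+1$. For $k\ge l$
and $z$ on the bond $[z_k,z_{k+1}]$ we have $F(z_k)\ge(1-1/m)F(z)$.

Now put $w=z/x$. The inequality of arithmetic and geometric means and the
triangle inequality give
\[
|x|F(z)\ge\frac1{|1-w|}+\frac1{|1+w|}+\frac2{|1+w^2|^{1/2}}\ge|W'(w)|,
\]
where
\[
W(w)=\ln\frac{1+w}{1-w}+2\,{\rm arsinh}\,w
\]
is analytic in the unit disc and $W(0)=0$. Integration along the path shows
that the terms with $k\ge l$ contribute at least
$(1-1/m)\,{\rm Re}\,W(z_l/x)$. Moreover,
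\[
{\rm Re}\,W(z_l/x)\ge\ln\frac{2r}{m+1}+2\ln(1+\sqrt2)-\frac{Cm}{r}.
\]
Adding the two contributions, we get
\begin{equation}
E\ge\ln2r+B-C\sqrt{(\ln r)/r}.\label{reach}
\end{equation}
Under (\ref{stop}) this fails at $r=\lambda/2-1$, so the radius stays below
that value. (For bounded $\lambda$, a large $C$ makes (\ref{stop}) empty.)
For $\lambda=\infty$ it fails at all large $r$. Applying (\ref{reach}) to
the final radius gives the stated bound. $\square$

\medskip
{\it Proof of Theorem 1(b).} Let $\phi$ be the potential of a cross with
arms of length $t$, and let $u=\phi(t+1,0)$. We claim that $\phi<4u/5$ at
all perimeter sites except the four on the axes. For $t=1$ we have
$\phi=a-1$ away from the origin, so $\phi(1,1)/u=(4-\pi)/(3\pi-8)<0.61$.

Let $t\ge2$. For an integer $k\ge0$, let $x^*$ be the mirror image of $x$ in
the line $x_1=k+\frac12$, and put $v(x)=\phi(x)-\phi(x^*)$. To the right of
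this line, $v$ vanishes on the cross and at infinity, and $\Delta v\le0$ off
the cross. Since $v$ is odd under the reflection, the minimum principle
gives $v\ge0$ there. Therefore
\[
\psi(x)=\phi(x_1+1,x_2)-\phi(x)\ge0\qquad(x_1\ge0).
\]
In particular, $\phi(t,1)$ is the largest value along the sides of the arms.
The equation $\Delta\phi(t+1,0)=0$ reads
\begin{equation}
2\phi(t,1)=3u-\psi(t+1,0)-2\psi(t,1).\label{tip}
\end{equation}

The function $\psi$ is harmonic off the arm for $x_1\ge1$, and
$\psi(t,0)=u$. Consider a random walk killed at $(t-1,0)$ and on the column
$x_1=t-2$. To the right of that column, $\psi(x)/u$ is at least the
probability that this walk reaches $(t,0)$ from $x$. Hence
\[
\psi(t+1,0)+2\psi(t,1)\ge4(1-1/g)\,u,
\]
where $g$ is the mean number of visits to $(t,0)$ by the walk started there,
so that $1-1/g$ is its return probability.

By the method of images, the Green function of the half-plane $x_1>t-2$ has
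diagonal values $a(2)$ and $a(4)$ at $(t-1,0)$ and $(t,0)$. Its value
between these sites is $a(3)-a(1)$. Killing at $(t-1,0)$ then gives
\[
g=a(4)-[a(3)-1]^2/a(2)=1.550\ldots
\]
By (\ref{tip}), $\phi(t,1)/u\le2/g-1/2<0.791$, which proves the claim.

For $p\ge4/5$, therefore, only the tips can grow. If they are refused once,
the cluster never changes again. The tip at distance $n$ meets the energy
\[
u_n=\sum_{k=1}^{2n-1}K(k)+2\sum_{j=1}^{n-1}K(n+ij).
\]
Thus zone III is $E\ge\sup u_n$, and everything else is zone I. The first
sum is at most $\ln\lambda+\gamma+O(1/\lambda)$, and the second term is at
most $2\int_0^1(1+s^2)^{-1/2}ds=2\ln(1+\sqrt2)$. For $2n\le\lambda$ nothing
is cut off, and $u_n=\ln2n+B+O(1/n)$. This gives the radius at which the
cross stops. Taking $n=\lfloor\lambda/2\rfloor$ also gives
$\sup u_n=\ln\lambda+B+O(1/\lambda)$. $\square$

\medskip
{\it Proof of Theorem 2.} We first extend the capacity relation of
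Refs.~\cite{halsey,ls} to a whole layer:
\begin{equation}
\frac14\sum_{S_{t+1}}\phi_t^2\le\kappa_{t+1}-\kappa_t
\le\sum_{S_{t+1}}\phi_t^2.\label{cap}
\end{equation}
Averaging (\ref{rep}) over $\nu_{t+1}$ gives
$\kappa_{t+1}-\kappa_t=\sum_{S_{t+1}}\phi_t\nu_{t+1}$. The function
$v=\phi_t-\phi_{t+1}$ is bounded, is harmonic off $A_{t+1}$, vanishes on
$A_t$, and equals $\phi_t$ on $S_{t+1}$. Hence $v\ge0$. Averaging over
neighbors yields $\nu_{t+1}\le\phi_t$ on $S_{t+1}$, which gives the upper
bound.

The differences of $v$ across bonds decay as $|x|^{-2}$, so we may sum by
parts:
\[
\kappa_{t+1}-\kappa_t=-\sum v\,\Delta v
=\frac14\sum_{\text{bonds }xy}[v(x)-v(y)]^2.
\]
Keeping one bond from each new particle to $A_t$ gives the lower bound.

Next we bound the field at a corner. Fix $t\ge1$ and omit this index. Take
polar coordinates $(r,\theta)$ about $(R,0)$. The region $|\theta|<3\pi/4$
contains no particles, and a walk can leave it only by landing on its
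bounding rays. Put
\[
b_\pm=r^{2/3}\cos(2\theta/3)\pm[\cos(\theta/2)+r_0^{2/3}].
\]
Taylor expansion gives
$\Delta b_\pm=\mp\cos(\theta/2)/(16r^2)+O(r^{-10/3})$. We fix $r_0$ so large
that $\Delta b_-\ge0\ge\Delta b_+$ in the region for $r\ge r_0$.

We have $b_-\le0$ on the rays and for $r\le r_0$. Also $\phi\ge1$ for
$r\ge C_1R$, with a fixed large $C_1$. The maximum principle gives
$\phi\ge cR^{-2/3}b_-$ in the region for $r\le C_1R$.

Let $\ell=C_2(1+R-M)$, with a fixed large integer $C_2$. On the column
$x_1=M+\ell$ we have $|\theta|<\pi/2$ and $r\ge\ell/2$, and so
$b_-\ge c\ell^{2/3}$. Since $\ell\le CR$, it follows that
$\phi\ge c(\ell/R)^{2/3}$ on the whole column. A walk started on the column
$M+1$ reaches the column $M+\ell$ before the column $M$ with probability
$1/\ell$. Thus every perimeter site $x$ with $x_1=M+1$ satisfies
\begin{equation}
H\ge\phi(x)\ge cR^{-2/3}(1+R-M)^{-1/3}.\label{corner}
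\end{equation}

Each particle of $S_{s+1}$ has $\phi_s>pH_s$. By (\ref{cap}),
\begin{equation}
N_t\le5+4p^{-2}\sum_{s=1}^{t-1}H_s^{-2}(\kappa_{s+1}-\kappa_s).\label{sum}
\end{equation}
By (\ref{known}), the steps with $2^j\le R_s<2^{j+1}$ increase $\kappa$ by
at most $C$ in total. Inserting (\ref{corner}) and summing over $j$ proves
(a).

Under the hypothesis of (c), the same summation gives
$N_t\le R_t^{2\alpha+o(1)}$. Conversely, for a fixed large $C$ the steps
$s<t$ with $R_s\ge R_t/C$ increase $\kappa$ by at least $1$. The upper bound
in (\ref{cap}) then gives $N_t\ge R_t^{2\alpha-o(1)}$. This proves (c).

For (b), suppose that $(t,0)\in A_t$, so that $R=M=t$. By (\ref{corner}) and
$H\le Ct^{-1/2}$, the next site on the axis has $f\ge ct^{-1/6}$. It is
filled for $t\le cp^{-6}$, and the first assertion follows by induction. If
the cluster has been a filled square up to step $t$, then (\ref{mass}) gives
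$2t^2\le Cp^{-2}t^{4/3}$, that is, $t\le Cp^{-3}$.

It remains to prove $f\ge ct^{-1/3}$ on the whole perimeter of the filled
square $|x_1|+|x_2|\le t$. By symmetry, consider a perimeter site with
$x_1+x_2=t+1$. A walk from it reaches $x_1+x_2\ge Ct$, where $\phi\ge1$,
before $x_1+x_2=t$ with probability at least $c/t$. So $\phi\ge c/t$ on the
perimeter, and it suffices to show $H\le Ct^{-2/3}$ for large $t$.

Consider $b=t^{-2/3}b_+-r\cos\theta/(4t)$ for $|\theta|\le3\pi/4$ and
$r\le t+1$. It is nonnegative, is superharmonic for $r\ge r_0$, and is at
least $c$ for $r>t$. By (\ref{rep}) and (\ref{known}), $\phi\le C$ for
$r\le t+1$. Let $h$ be the maximum of $\phi$ over $r<r_0$. The maximum
principle gives $\phi\le Cb+h$ outside the square for $r_0\le r\le t$.

A walk started in $r<r_0$ hits the square before leaving this disc with
probability at least $c$. Hence $h\le(1-c)(Ct^{-2/3}+h)$, so that
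$h\le Ct^{-2/3}$ and
\begin{equation}
\phi\le C[(r+1)/t]^{2/3}\qquad(r\le t).\label{upper}
\end{equation}

Now take a perimeter site with $x_1+x_2=t+1$ whose nearest corner is
$(t,0)$, at distance $r$. If $r<8$, Eq.~(\ref{upper}) is enough. Otherwise
put $n=\lfloor r/4\rfloor$ and $\xi=x_1+x_2-t$, and let $\eta$ be the
displacement of $x_1-x_2$ from this site. The function
$[\eta^2+\xi(2n-\xi)]/n^2$ is harmonic on the lattice. It shows that the
walk reaches $\xi=n$ or $|\eta|=n$ before the side $\xi=0$ with probability
at most $2/n$. By (\ref{upper}), the potential at our site is at most
$Cr^{-1/3}t^{-2/3}$. Thus $H\le Ct^{-2/3}$. $\square$

\medskip
{\it Proof of Theorem 3.} Let $3r<\lambda$. Let $x$ be one of the last
particles attached in the disc, say at step $t+1$; if there is none, then
${\cal N}\le1$. Every particle of $A_t$ in the concentric disc of radius
$r+1$ contributes at least $1/(3r)$ to $U_t(x)\le E$. There are therefore at
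most $3Er$ such particles. Each particle added to the smaller disc at step
$t+1$ is adjacent to one of them, so ${\cal N}(z,r)\le15Er$. A larger disc
is covered by $C(r/\lambda)^2$ discs of radius $\lambda/4$. This proves
(\ref{disc}).

At $E=\Eb$ the cluster is the neutral one, so (\ref{disc}) gives the lower
bound in (\ref{mu}). For the upper bound, partial summation at any
attachment of the neutral growth gives
\[
U\le\frac{{\cal N}(x,\lambda)}\lambda
+\int_1^\lambda\frac{{\cal N}(x,r)}{r^2}\,dr\le\mu(1+\ln\lambda).
\quad\square
\]

\medskip
{\it Proof of Theorem 4.} At $p=0$ the neutral cluster is the filled square.
Seen from any perimeter site, it lies in an open half-plane bounded by a
lattice diagonal through that site. At the middle of a side, for large $t$,
it fills this half-plane up to distance $\lambda$. This proves the first
equality in (\ref{half}).

For any $E$ we have $A_t\subset\{|x_1|+|x_2|\le t\}$. Hence
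\[
U_t(t+1,0)\le Q:=\sum_{z_1>|z_2|}K(z),
\]
and for $E\ge Q$ the tips never stop.

By symmetry, $\Eb=P/2-d$ and $Q=P/4-d$, where $P=\sum_zK(z)$ and
\[
d=\sum_{k\ge1}K(k+ik)
=\frac{\ln(\lambda/\sqrt2)+\gamma}{\sqrt2}+O(1/\lambda).
\]
A disc of radius $r$ about the origin contains $\pi r^2+O(r^{2/3})$ sites
\cite{kratzel}. For ${\rm Re}\,s>2/3$, $s\ne2$, partial summation gives
\[
\sum_{0<|z|<\lambda}|z|^{-s}=\frac{2\pi\lambda^{2-s}}{2-s}+Z(s)
+O(\lambda^{2/3-{\rm Re}\,s}),
\]
with $Z$ analytic. For ${\rm Re}\,s>2$ the function $Z$ is the full lattice
sum, which equals $4\zeta(s/2)\beta(s/2)$. Continuing to $s=1$, we find
$P=2\pi\lambda+4\zeta(\frac12)\beta(\frac12)+O(\lambda^{-1/3})$. This proves
(a) and (b).

The difficulty in (c) is that the sticking rule does not limit the repulsion
between particles attached at the same step. Let $T(x)$ be the step at which
$x$ is attached, and put
\[
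V_s(x)=\sum_{y\in S_s}K(x-y),\qquad J(x)=V_{T(x)}(x).
\]
Ordering the pairs by their times of attachment gives
\begin{equation}
\sum_{x,y\in A_t}K(x-y)\le2EN_t+\sum_{x\in A_t}J(x).\label{energy}
\end{equation}
We will show that few particles have a large $J$.

Put $G=\sum_z|K(z+1)-K(z)|$. Summation by rows gives
$4\le G\le C\ln\lambda$. Each of $U_s$ and $V_s$ changes by at most $G$
between neighboring sites. Since $U_s$ increases with $s$, a site refused
once is refused forever. Consequently $T$ differs by at most $1$ between
neighboring particles, and each particle of $S_s$ has a neighbor in
$S_{s-1}$. We choose one such neighbor as its parent. It also follows that
$V_s(x)$ is at most the sum of $V_{s-1}$ over the four neighbors of $x$,
whence
\begin{equation}
V_s\le4V_{s-1}+4G.\label{layer}
\end{equation}

For an integer $m\ge1$, call a particle $x\in A_t$ heavy if $J(x)>32mG$, and
let $n_m$ be the number of heavy particles. Take one of them and put
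$s=T(x)$. By (\ref{layer}) and $U_{s-1}(x)\le E$,
\begin{equation}
E\ge V_{s-1}(x)>7mG,\qquad U_{s-2}(x)<E-7mG.\label{heavy}
\end{equation}
Write $\|z\|=|z_1|+|z_2|$. Since
$J(x)\le\sum_{0<\|z\|\le2s}|z|^{-1}<12s$, we have $s>2m+1$. Let $x'$ be the
parent of $x$, and let $y$ be the ancestor $2m$ generations before $x'$.

Every site $z$ with $\|z-y\|\le2m$ has $\|z-x\|\le5m$, and so
$U_{s-2}(z)<E$ by (\ref{heavy}). Growth from $y$ is therefore unobstructed
through step $s-1$:
\[
T(z)\le T(y)+\|z-y\|\qquad(\|z-y\|\le2m).
\]
In particular $\|x'-y\|=2m$, so the component of $x'-y$ along some lattice
unit vector $e$ is at least $m$. For $1\le j\le m$ the site $x'-je$ is then
occupied by step $s-1-j$. As $T$ changes by at most $1$ between neighbors,
$T(x'-je)=s-1-j$ exactly. We call these $m$ particles the tail of $x$.

Fix a particle $z$ and count the tails that contain it. Its position $j$ in
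the tail determines $s=T(z)+j+1$ and leaves at most $16$ choices of $x$.
Since $\|z-x\|\le2m$, Eq.~(\ref{heavy}) and $U_{s-1}(x)\le E$ give
\[
V_{s-1}(z)>5mG,\qquad U_{s-1}(z)\le2E.
\]
But $U_{s-1}=V_0+\dots+V_{s-1}$, so at most $2E/(5mG)$ values of $s$ can
occur. Counting the pairs $(x,z)$, we obtain
\[
n_m\le\frac{7EN_t}{m^2G}.
\]
With $m_0=\lceil\sqrt{E/G}\,\rceil$ this yields
\begin{align}
\sum_{x\in A_t}J(x)&\le32G\Big(m_0N_t+\sum_{m\ge m_0}n_m\Big)\nonumber\\
&\le CN_t\,(G+\sqrt{EG}).\label{same}
\end{align}

Finally we bound the energy from below. For functions on the plane, put
\[
I(v,w)=\iint v(x)K(x-y)w(y)\,d^2x\,d^2y.
\]
The Fourier transform of $K$ is $2\pi\int_0^\lambda J_0(qr)\,dr$, where
$J_0$ is the Bessel function. It is positive, because
$\int_0^sJ_0(r)\,dr>0$ for all $s>0$ \cite{cooke}. Thus $I$ obeys the
Cauchy--Schwarz inequality.

Let $\chi$ and $\omega$ be the indicators of the union of the particles and
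of $\Omega_t$. Then $I(\chi,\omega)=2\pi\lambda N_t$ and
$I(\omega,\omega)\le2\pi\lambda|\Omega_t|$, so that
\begin{equation}
I(\chi,\chi)\ge2\pi\lambda N_t^2/|\Omega_t|.\label{cs}
\end{equation}
The interaction of two unit squares with offset $z$ differs from $K(z)$ by
at most $C/(1+|z|^2)$ when $|z|<\lambda-2$. The difference is at most
$C/\lambda$ for the $O(\lambda)$ offsets with
$\bigl||z|-\lambda\bigr|\le2$, and it vanishes beyond them. Hence
$I(\chi,\chi)$ exceeds the left side of (\ref{energy}) by at most
$CN_t\ln\lambda$. Combining (\ref{energy}), (\ref{same}) and (\ref{cs})
gives (\ref{dens}). $\square$

\end{document}
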